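\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\el}{\mathbf{e}_\lambda}
\newcommand{\WLSC}[2]{\textrm{\rm WLSC}(#1,#2)}
\newcommand{\WUSC}[2]{\textrm{\rm WUSC}(#1,#2)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Hitting times of points and intervals\\ from a single overshoot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two-sided estimates of Grzywny and Ryznar for
the probability that a symmetric L\'evy process avoids a point or an interval
up to time $t$. The hypothesis is theirs, weak lower scaling of the
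characteristic exponent with index greater than one, and so is the uniformity
of the constants. The Harnack inequality and the boundary estimates of
harmonic functions are replaced by one use of the overshoot formula for
subordinators. We also obtain a short proof of their estimate of the heat
kernel outside an interval.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of the main result of Grzywny
and Ryznar \cite{GR}. Consider a symmetric L\'evy process on $\R$ whose
characteristic exponent $\psi$ satisfies the global weak lower scaling
condition with index $\alpha>1$, and let $T_{B_R}$ be its first hitting time
of $B_R=[-R,R]$. The result says that for $|x|>R$,
$$
\p^x(T_{B_R}>t)\approx
\frac{V(|x|-R)K(|x|)}{V(|x|)\,t\psi^{-1}(1/t)}\wedge 1,
\qquad t>1/\psi^*(1/R),
$$
while for smaller $t$ the interval acts like a half-line. Here $V$ is the
renewal function of the ladder height process, $K$ is the compensated
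potential kernel, and $\psi^*$, $\psi^{-1}$ are the maximal function and the
generalized inverse of $\psi$. The constants depend on the scaling
characteristics alone. We prove this in Theorem~\ref{main}, and its
counterpart for a point in Corollary~\ref{point}. These are Theorem~5.5 and
Corollary~3.6 of \cite{GR}, in the numbering of the 2015 preprint.

The difficult starting points are those close to $B_R$. To handle them,
\cite{GR} estimates Green functions, proves a global Harnack inequality,
applies it to $V'$, and deduces boundary estimates for harmonic functions. We
use none of these. We stop the process once, when it first passes the near
endpoint of the interval. The law of its position is given by the renewal
measure and the L\'evy measure $\mu$ of the killed ladder height process. The
renewal measure supplies the factor $V(|x|-R)$. What remains is the integral
against $\mu$ of the probability of avoiding a \emph{point}. This integral can
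be evaluated without any pointwise estimate of $\mu$: if $m$ is the truncated
mean of $\mu$, then the probability is comparable to a multiple of
$\int_0^y m^{-2}$, and everything reduces to
$$
\int_r^\infty \frac{m'(y)}{m(y)^2}\,dy=\frac1{m(r)}.
$$
The only outside results needed are three classical formulas,
\eqref{hit}, \eqref{WH} and \eqref{overshoot} below.

For unimodal processes with both lower and upper scaling, the tail estimates
were applied in \cite[Theorem~6.7]{GR} to show that the heat kernel of
$D=\R\setminus B_R$ satisfies
$$
p^D_t(x,y)\approx \p^x(T_{B_R}>t)\,\p^y(T_{B_R}>t)\,p_t(x-y),
\qquad t>0,\quad x,y\in D.
$$
We reprove this as Theorem~\ref{HK}, for all times at once and without quoting
earlier estimates of Dirichlet heat kernels. The Harnack inequality of
\cite{GR}, its limit theorems and its bounds without scaling assumptions are
not treated here.

Hitting times of compact sets for recurrent stable processes were studied by
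Port \cite{Port}. For points, a spectral approach was developed in
\cite{Kw,JK}. The estimates of \cite{GR} were extended to a class of
non-symmetric processes by Grzywny, Le\.zaj and Mi\'sta \cite{GLM}, again
through the Harnack inequality. We know of no earlier proof of the interval
estimate that avoids it. Overshoots have been used for the avoidance of an
interval by Vysotsky \cite{Vy}, for random walks, and by D\"oring, Watson and
Wei\ss mann \cite{DWW}, for L\'evy processes. They assume finite variance and
sum over successive jumps across the interval. Uchiyama \cite{Uc} relates the
potential kernel to the ladder variables for random walks with infinite
variance. From \cite{GR} we keep two ideas: to work with the Laplace transform
in time, and to compare an interval with a point by subtraction. Other
borrowed arguments are credited where they occur.

The note is arranged as follows. Section~2 fixes notation and recalls the
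ladder height process. Section~3 deals with points. Section~4 contains the
overshoot computation, which gives the main theorem in Section~5. The heat
kernel is estimated in Section~6.

\section{Preliminaries}

Let $X$ be a non-constant symmetric L\'evy process on $\R$ with L\'evy measure
$\nu$, and let $\E e^{i\xi X_t}=e^{-t\psi(\xi)}$. For a closed set $B$ put
$T_B=\inf\{t>0:X_t\in B\}$, and write $T_0=T_{\{0\}}$. We always assume that
$\psi\in\WLSC{\alpha}{\gamma}$ with $\alpha>1$ and $0<\gamma\le1$, which is
the first inequality in
\begin{equation}\label{scal}
\gamma s^\alpha\psi(\xi)\le\psi(s\xi)\le 4\gamma^{-1}s^2\psi(\xi),
\qquad s\ge1,\ \xi>0.
\end{equation}
The second one follows from it: since $\sqrt\psi$ is subadditive,
$\gamma\psi(s\xi)\le\psi(\lceil s\rceil\xi)\le\lceil s\rceil^2\psi(\xi)$. In
particular $\psi>0$ on $(0,\infty)$ and $1/(1+\psi)$ is integrable, so $X_t$
has a bounded continuous density $p_t$.

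The constants $c,C$, and those implicit in $\lesssim$, $\gtrsim$ and
$\approx$, are positive and depend only on $\alpha$ and $\gamma$. In Section~6
they may also depend on the upper scaling.

For $r>0$ define
$$
v(r)=\frac1{\sqrt{\psi(1/r)}},\qquad k(r)=\frac{v(r)^2}{r},\qquad
g(r)=\frac{v(r)}{r}.
$$
By \eqref{scal}, each of these functions takes comparable values at comparable
arguments, and
\begin{equation}\label{vkg}
v(sr)\gtrsim s^{\alpha/2}v(r),\qquad k(sr)\gtrsim s^{\alpha-1}k(r),\qquad
g(sr)\lesssim g(r),\qquad s\ge1.
\end{equation}
Let $\psi^*(\xi)=\sup_{[0,\xi]}\psi$ and
$\psi^{-1}(u)=\inf\{\xi\ge0:\psi(\xi)\ge u\}$. To a time $t$ we attach
$$
\lambda=1/t,\qquad \rho=\rho_t=1/\psi^{-1}(1/t),
$$
and an exponential time $\el$ with mean $t$, independent of $X$. Then
$v(\rho)=\sqrt t$ and $k(\rho)=t\psi^{-1}(1/t)$. In Lemmas~\ref{ladder} and
\ref{kernel} we also allow $t=\infty$, meaning $\lambda=0$ and
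$\rho=\el=\infty$. In all cases
\begin{equation}\label{cut}
\lambda+\psi(1/r)\approx v(r\wedge\rho)^{-2},\qquad r>0.
\end{equation}

For $\lambda>0$ the resolvent density
$u^\lambda(x)=\frac1\pi\int_0^\infty
\frac{\cos x\xi}{\lambda+\psi(\xi)}\,d\xi$ satisfies
$\E^xe^{-\lambda T_0}=u^\lambda(x)/u^\lambda(0)$; see
\cite[Corollary~II.18 and Theorem~II.19]{Be}. Thus
\begin{equation}\label{hit}
\p^x(T_0>\el)=\frac{K^\lambda(x)}{u^\lambda(0)},\qquad\text{where}\quad
K^\lambda(x)=\frac1\pi\int_0^\infty
\frac{1-\cos x\xi}{\lambda+\psi(\xi)}\,d\xi.
\end{equation}
The compensated potential kernel is $K=K^0$.

Let $H$ be the ascending ladder height process of $X$, sent to $\infty$ as
soon as the ladder time exceeds $\el$. It is a subordinator, killed if
$\lambda>0$. With the usual normalization of local time its Laplace exponent
is
\begin{equation}\label{WH}
\kappa(\lambda,\xi)=\exp\left(\frac1\pi\int_0^\infty
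\frac{\log(\lambda+\psi(\xi s))}{1+s^2}\,ds\right),\qquad \xi>0;
\end{equation}
see \cite[Corollary~9.7]{Fr} or \cite[(1.1) and Section~3]{KMR}. The killing
rate is $\kappa(\lambda,0+)=\sqrt\lambda$. We regard killing as a jump of
infinite size and write
$$
\kappa(\lambda,\xi)=\delta\xi+\int_{(0,\infty]}(1-e^{-\xi y})\,\mu(dy),
\qquad \mu(\{\infty\})=\sqrt\lambda.
$$
Put $\bar\mu(y)=\mu((y,\infty])$ and
$$
m(r)=\delta+\int_{(0,\infty]}(y\wedge r)\,\mu(dy)
=\delta+\int_0^r\bar\mu(y)\,dy,\qquad
V^\lambda(r)=\int_0^\infty\p(H_s\le r)\,ds.
$$
The drift $\delta$, the measure $\mu$ and the function $m$ depend on
$\lambda$. The renewal function in the Introduction is $V=V^0$.

The next estimate is standard; compare \cite[Proposition~III.1]{Be},
\cite{Er} and \cite[Proposition~2.1]{KMR}. We include the proof to keep track
of the constants.

\begin{lem}\label{ladder}
For $0<t\le\infty$ and $r>0$,
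$$
V^\lambda(r)\approx\frac r{m(r)}\approx v(r\wedge\rho).
$$
In particular $V\approx v$.
\end{lem}

\begin{proof}
By \eqref{scal}, the logarithm in \eqref{WH} differs from
$\log(\lambda+\psi(\xi))$ by at most $\log(4/\gamma)+2|\log s|$. Hence
$\kappa(\lambda,\xi)\approx\sqrt{\lambda+\psi(\xi)}$. Since
$1-e^{-y}\approx y\wedge1$, we have $m(r)\approx r\kappa(\lambda,1/r)$, and
\eqref{cut} gives the second comparison.

Now replace each jump $y$ of $H$ by $y\wedge2r$. The new subordinator has mean
$m(2r)$. It passes the level $r$ at the same time as $H$, and this time has
mean $V^\lambda(r)$. Its position at that time lies in $[r,3r]$. Wald's
identity gives $r\le m(2r)V^\lambda(r)\le3r$, and $m(r)\le m(2r)\le2m(r)$.
\end{proof}

\section{Hitting times of points}

We first estimate the right-hand side of \eqref{hit}. Bounds of this kind also
appear in \cite[Section~2]{GR}.

\begin{lem}\label{kernel}
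For $0<t\le\infty$ and $x>0$,
\begin{equation}\label{Kest}
K^\lambda(x)\approx\int_{1/x}^\infty\frac{d\xi}{\lambda+\psi(\xi)}
\approx k(x\wedge\rho).
\end{equation}
In particular $K(x)\approx k(x)$. If $t<\infty$, then
$\p^x(T_0>\el)\approx k(x\wedge\rho)/k(\rho)$.
\end{lem}

\begin{proof}
Divide $(1/x,\infty)$ into consecutive intervals of length $2\pi/x$. On each
of them $\lambda+\psi$ is comparable to its value at the left endpoint, and
$1-\cos x\xi$ has mean one. So the part of $K^\lambda(x)$ coming from
$\xi>1/x$ is comparable to the integral in \eqref{Kest}. For $\xi\le1/x$,
\eqref{scal} gives
$$
\frac{1-\cos x\xi}{\lambda+\psi(\xi)}\le\frac{(x\xi)^2}{\lambda+\psi(\xi)}
\lesssim\frac1{\lambda+\psi(1/x)},
$$
so the remaining part is at most
$C\int_{1/x}^{2/x}(\lambda+\psi(\xi))^{-1}d\xi$. This proves the first
comparison.

If $x\le\rho$, then $\lambda+\psi\approx\psi$ on $(1/x,\infty)$, and
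$\int_{1/x}^\infty d\xi/\psi(\xi)\approx k(x)$ by \eqref{scal}, because
$\alpha>1$. If $x>\rho$, the additional range $(1/x,1/\rho)$ contributes at
most $t/\rho=k(\rho)$. This proves the second comparison. For $t<\infty$,
letting $x\to\infty$ in it gives $u^\lambda(0)\approx k(\rho)$, and the last
claim follows from \eqref{hit}.
\end{proof}

All our tail estimates will be expressed by one function. For $0<a\le b$ let
\begin{equation}\label{Q}
Q_t(a,b)=\frac{v(a\wedge\rho_t)}{v(b\wedge\rho_t)}\,
\frac{k(b\wedge\rho_t)}{k(\rho_t)}
=\frac{v(a\wedge\rho_t)\,g(b\wedge\rho_t)}{k(\rho_t)}.
\end{equation}
Since $k(\rho_t)=\sqrt t\,g(\rho_t)$, \eqref{vkg} shows that
$\sqrt t\,Q_t(a,b)\approx v(a\wedge\rho_t)\,[1\vee(g(b)/g(\rho_t))]$. As
$\rho_t$ increases with $t$, \eqref{vkg} then gives
\begin{equation}\label{Qmon}
Q_s(a,b)\lesssim\sqrt{t/s}\;Q_t(a,b),\qquad 0<s\le t.
\end{equation}
This lets us pass from exponential to fixed times, by an argument found in the
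proofs of \cite[Theorem~3.1]{KMR} and \cite[Proposition~5.3]{GR}.

\begin{lem}\label{transfer}
Fix $0<a\le b$ and write $Q_t=Q_t(a,b)$. Let $T\ge0$ be a random time,
independent of the exponential times, such that
$\p(T>\mathbf{e}_{1/t})\approx Q_t$ for all $t>0$. Then
$\p(T>t)\approx Q_t$ for all $t>0$.
\end{lem}

\begin{proof}
The upper bound follows from
$\p(T>\mathbf{e}_{1/t})\ge(1-e^{-1})\p(T>t)$. Using it together with
\eqref{Qmon}, we get for $0<\varepsilon<1$,
$$
cQ_t\le\p(T>\mathbf{e}_{1/t})
\le\frac1t\int_0^{\varepsilon t}\p(T>s)\,ds+\p(T>\varepsilon t)
\le C\sqrt\varepsilon\,Q_t+\p(T>\varepsilon t).
$$
Fix $\varepsilon$ with $C\sqrt\varepsilon\le c/2$. Then
$\p(T>\varepsilon t)\gtrsim Q_t\gtrsim Q_{\varepsilon t}$ for every $t>0$.
\end{proof}

Lemma~\ref{kernel} says that $\p^x(T_0>\el)\approx Q_t(|x|,|x|)$. With
Lemma~\ref{transfer} and \eqref{vkg} this settles the case of a point.

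\begin{cor}\label{point}
Let $\psi\in\WLSC{\alpha}{\gamma}$, $\alpha>1$. For $x\ne0$ and $t>0$,
$$
\p^x(T_0>t)\approx Q_t(|x|,|x|)\approx
\frac{K(x)}{K(1/\psi^{-1}(1/t))}\wedge1\approx
\frac1{t\psi^{-1}(1/t)\,|x|\,\psi(1/x)}\wedge1.
$$
\end{cor}

\section{Behaviour of the overshoot}

Fix $0<t<\infty$ and $0<a\le b$. Start $X$ at $0$ and let
$\sigma=\inf\{s:X_s>a\}$. Put $Z=X_\sigma$ if $\sigma<\el$, and $Z=\infty$
otherwise. Then $Z$ is the position of $H$ at its first passage above $a$. The
overshoot formula for subordinators \cite[Proposition~III.2]{Be}, which is the
compensation formula for the jumps of $H$ (the infinite one included), states
that
\begin{equation}\label{overshoot}
\E\,h(Z)=\int_{[0,a]}V^\lambda(dw)\int_{(0,\infty]}h(w+y)\,\mu(dy)
\end{equation}
for every Borel function $h\ge0$ on $[0,\infty]$ that vanishes on $[0,a]$. We
choose
$$
h(z)=0\ \text{ for } z\le b,\qquad
h(z)=\p^z(T_{[a,b]}>\el)\ \text{ for } b<z<\infty,\qquad h(\infty)=1.
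$$
Since $\p(X_s>0)=1/2$ for all $s>0$, Blumenthal's law shows that $0$ is
regular for $(0,\infty)$. So almost surely $X$ does not visit $[a,\infty)$
before $\sigma$. The strong Markov property at $\sigma$ and the lack of memory
of $\el$ now give $\p^0(T_{[a,b]}>\el)=\E\,h(Z)$, that is,
\begin{equation}\label{identity}
\p^0(T_{[a,b]}>\el)
=\int_{[0,a]}V^\lambda(dw)\int_{(0,\infty]}h(w+y)\,\mu(dy).
\end{equation}

We shall compare $h$ with the increasing function
$$
G(y)=\int_0^y\frac{dr}{m(r)^2},\qquad 0<y\le\infty.
$$
Lemma~\ref{ladder} and \eqref{cut} give
$m(r)^2\approx r^2(\lambda+\psi(1/r))$. After the substitution $\xi=1/r$,
Lemma~\ref{kernel} yields
\begin{equation}\label{G}
G(y)\approx k(y\wedge\rho)\quad (0<y\le\infty),\qquad
\p^y(T_0>\el)\approx\frac{G(y)}{k(\rho)}\quad (0<y<\infty).
\end{equation}
The following computation is the key step.

\begin{lem}\label{J}
For $r>0$,
$$
J(r):=\int_{(r,\infty]}G(y)\,\mu(dy)\approx g(r\wedge\rho).
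$$
\end{lem}

\begin{proof}
We have $m'=\bar\mu$ almost everywhere, and $m(\infty)=\infty$ because
$\bar\mu\ge\sqrt\lambda$. By Fubini's theorem,
$$
J(r)=G(r)\bar\mu(r)+\int_r^\infty\frac{\bar\mu(y)}{m(y)^2}\,dy
=G(r)\bar\mu(r)+\frac1{m(r)}.
$$
Let $r\le\rho$. By Lemma~\ref{ladder}, $1/m(r)\approx g(r)$ and
$\bar\mu(r)\le m(r)/r\approx1/v(r)$. Hence
$G(r)\bar\mu(r)\lesssim k(r)/v(r)=g(r)$, and so $J(r)\approx g(r)$. For
$r>\rho$,
$$
g(\rho)\approx J(\rho)\ge J(r)\ge G(\infty)\sqrt\lambda
\approx k(\rho)/\sqrt t=g(\rho).\qedhere
$$
\end{proof}

\section{Hitting times of intervals}

It remains to insert Lemma~\ref{J} into \eqref{identity}. Note that by
Lemmas~\ref{ladder} and \ref{J},
\begin{equation}\label{QJ}
Q_t(a,b)\approx\frac{V^\lambda(a)\,J(r)}{k(\rho)}
\qquad\text{whenever } r\approx b.
\end{equation}

\begin{prop}\label{interval}
For $0<a\le b$ and $t>0$ we have $\p^0(T_{[a,b]}>t)\approx Q_t(a,b)$.
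\end{prop}

\begin{proof}
By Lemma~\ref{transfer} it suffices to show that $q:=\p^0(T_{[a,b]}>\el)$ is
comparable to $Q_t(a,b)$. Write $F(z)=\p^z(T_0>\el)$. Then
\begin{equation}\label{sandwich}
F(z)-\sup_{[a,b]}F\le h(z)\le F(z-b),\qquad b<z<\infty.
\end{equation}
The right inequality holds because a path that avoids $[a,b]$ avoids $b$. For
the left one, a path that avoids $0$ either avoids $[a,b]$, or hits $[a,b]$
and avoids $0$ from then on; apply the strong Markov property at $T_{[a,b]}$.

\emph{Upper bound.} If $a\ge b/2$, then
$q\le F(b)\approx Q_t(b,b)\approx Q_t(a,b)$. Let $a<b/2$ and $0\le w\le a$.
Then $h(w+y)=0$ for $y\le b/2$. For all $y\in(0,\infty]$ we have
$h(w+y)\lesssim G(y)/k(\rho)$, by \eqref{sandwich}, \eqref{G} and the
inequality $w+y-b\le y$. So \eqref{identity} and \eqref{QJ} give
$$
q\lesssim V^\lambda(a)J(b/2)/k(\rho)\approx Q_t(a,b).
$$

\emph{Lower bound.} By \eqref{sandwich} and \eqref{G},
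$$
k(\rho)\,h(w+y)\ge cG(y)-CG(b),\qquad w\ge0,\quad b<y\le\infty.
$$
By \eqref{G} and \eqref{vkg}, $G(Mb)\gtrsim M^{\alpha-1}G(b)$ if $M\ge1$ and
$Mb\le\rho$. We can therefore fix $M=M(\alpha,\gamma)\ge1$ such that
$CG(b)\le\frac c2G(Mb)$ whenever $Mb\le\rho$. In that case
$h(w+y)\gtrsim G(y)/k(\rho)$ for $y>Mb$, and \eqref{identity} and \eqref{QJ}
give
$$
q\gtrsim V^\lambda(a)J(Mb)/k(\rho)\approx Q_t(a,b).
$$
If $Mb>\rho$, then $b\wedge\rho\approx\rho$. Keeping only the atom of $\mu$ at
infinity in \eqref{identity}, we get
$q\ge V^\lambda(a)\sqrt\lambda\approx v(a\wedge\rho)/\sqrt t\approx Q_t(a,b)$.
\end{proof}

The main theorem is a restatement of this proposition.

\begin{thm}\label{main}
Let $\psi\in\WLSC{\alpha}{\gamma}$, $\alpha>1$. For $R>0$, $|x|>R$ and $t>0$,
\begin{equation}\label{unified}
\p^x(T_{B_R}>t)\approx Q_t(|x|-R,|x|).
\end{equation}
Consequently, if $t\le1/\psi^*(1/R)$, then
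$$
\p^x(T_{B_R}>t)\approx\frac{V(|x|-R)}{\sqrt t\wedge V(R)}\wedge1,
$$
and if $t>1/\psi^*(1/R)$, then
$$
\p^x(T_{B_R}>t)\approx
\frac{V(|x|-R)K(|x|)}{V(|x|)K(1/\psi^{-1}(1/t))}\wedge1
\approx\frac{V(|x|-R)K(|x|)}{V(|x|)\,t\psi^{-1}(1/t)}\wedge1.
$$
All constants depend only on $\alpha$ and $\gamma$.
\end{thm}

\begin{proof}
Put $a=|x|-R$ and $b=|x|+R\approx|x|$. By symmetry and translation,
$\p^x(T_{B_R}>t)=\p^0(T_{[a,b]}>t)$, so Proposition~\ref{interval} gives
\eqref{unified}. Write $Q=Q_t(a,|x|)$, and recall that $V\approx v$,
$K\approx k$ and $k(\rho)=t\psi^{-1}(1/t)$.

If $t\le1/\psi^*(1/R)$, then $v(\rho)=\sqrt t\le v(R)$. Hence
$\sqrt t\wedge V(R)\approx\sqrt t$, and $\rho\lesssim R<|x|$ by \eqref{vkg}.
Therefore $Q\approx v(a\wedge\rho)/\sqrt t\approx(V(a)/\sqrt t)\wedge1$.

If $t>1/\psi^*(1/R)$, then $R\le\rho$. Let $A=v(a)k(|x|)/(v(|x|)k(\rho))$. For
$a\le\rho$ we have $|x|\le2\rho$, so $A\approx Q\lesssim1$. For $a>\rho$ we
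have $a\le|x|\le2a$, so $A\gtrsim1=Q$. In both cases $Q\approx A\wedge1$.
\end{proof}

\section{Heat kernel estimates}

Fix $R\ge0$ and put $D=\R\setminus B_R$, $T=T_{B_R}$ and $S_t(x)=\p^x(T>t)$.
By Corollary~\ref{point}, \eqref{unified} also holds for $R=0$. Let
$\eta_r=\inf\{s:|X_s-X_0|\ge r\}$. The following lemma needs only the lower
scaling. Its last part is a stopped form of Pruitt's estimate \cite{Pr}.

\begin{lem}\label{exit}
For $x\in D$ and $t,r>0$,
$$
S_{t/2}(x)\approx S_t(x),\qquad \E^x(T\wedge t)\lesssim tS_t(x),\qquad
\p^x(\eta_r\le T\wedge t)\lesssim t\psi(1/r)S_t(x).
$$
\end{lem}

\begin{proof}
By \eqref{unified} and \eqref{Qmon}, $S_s(x)\lesssim\sqrt{t/s}\,S_t(x)$ for
$s\le t$. This gives the first claim and, after integration in $s$, the
second. Fix $\phi\in C_c^\infty(-1,1)$ with $0\le\phi\le1=\phi(0)$, and let
$\phi_r(z)=\phi((z-x)/r)$. By \eqref{scal}, the generator $\mathcal A$ of $X$
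satisfies
$$
\|\mathcal A\phi_r\|_\infty\le\int_\R\psi(\xi/r)|\hat\phi(\xi)|\,d\xi
\lesssim\psi(1/r).
$$
Dynkin's formula at the time $\eta_r\wedge T\wedge t$ yields
$$
\p^x(\eta_r\le T\wedge t)\le1-\E^x\phi_r(X_{\eta_r\wedge T\wedge t})
\lesssim\psi(1/r)\,\E^x(T\wedge t).\qedhere
$$
\end{proof}

From now on $X$ is unimodal, that is, $p_t$ is non-increasing on $(0,\infty)$
for every $t$. We also assume $\psi\in\WUSC{\beta}{\Gamma}$ with $\beta<2$,
which means that $\psi(s\xi)\le\Gamma s^\beta\psi(\xi)$ for $s\ge1$ and
$\xi>0$. Put $n(r)=\psi(1/r)/r$. By \cite[Theorem~21 and Corollary~23]{BGR14},
$\nu$ has a density and
\begin{equation}\label{free}
\nu(z)\approx n(|z|),\qquad
p_t(z)\approx\rho_t^{-1}\wedge t\,n(|z|)\approx t\,n(|z|+\rho_t).
\end{equation}
The transition density of the killed process is
$$
p_t^D(x,y)=p_t(y-x)-\E^x[T<t;\,p_{t-T}(y-X_T)],\qquad x,y\in D.
$$
It is symmetric and satisfies the Chapman--Kolmogorov equations. By
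\eqref{free} and dominated convergence it is continuous in $y\in D$.

The upper bound below follows the decomposition of \cite[Lemma~2.2]{CKS} and
\cite[Lemma~2]{BGR10}. For the lower bound we split off a compound Poisson
process, as in Meyer's construction \cite{Me}. The uniformity of the constants
in Theorem~\ref{main} allows us to apply that theorem to the process which
remains.

\begin{thm}\label{HK}
Let $X$ be unimodal and
$\psi\in\WLSC{\alpha}{\gamma}\cap\WUSC{\beta}{\Gamma}$, where
$1<\alpha\le\beta<2$. Then
$$
p_t^D(x,y)\approx\p^x(T_{B_R}>t)\,\p^y(T_{B_R}>t)\,p_t(x-y),
\qquad t>0,\quad x,y\in D,
$$
with constants that depend only on $\alpha,\gamma,\beta,\Gamma$.
\end{thm}

\begin{proof}
\emph{Upper bound.} We claim that
\begin{equation}\label{half}
p_t^D(x,y)\lesssim S_t(x)\,p_t(x-y).
\end{equation}
Let $r=|x-y|/3$. If $r\le\rho$, the Chapman--Kolmogorov equations give
$p_t^D(x,y)\le S_{t/2}(x)\|p_{t/2}\|_\infty$, and \eqref{half} follows from
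Lemma~\ref{exit} and \eqref{free}. Let $r>\rho$ and $\eta=\eta_r$. By the
strong Markov property,
$$
p_t^D(x,y)\le\E^x[\eta<T\wedge t;\,p_{t-\eta}(y-X_\eta)].
$$
On $\{|X_\eta-y|\ge r\}$ the integrand is at most $Ct\,n(r)$. Since
$t\psi(1/r)\lesssim1$, Lemma~\ref{exit} bounds the contribution of this event
by $Ct\,n(r)S_t(x)$. On $\{|X_\eta-y|<r\}$ the process makes a jump of size at
least $r$ at time $\eta$. By the compensation formula this event contributes
at most
$$
\E^x\int_0^{\eta\wedge T\wedge t}\int_{|z-y|<r}
\nu(z-X_s)\,p_{t-s}(y-z)\,dz\,ds
\lesssim n(r)\,\E^x(T\wedge t)\lesssim t\,n(r)S_t(x).
$$
As $t\,n(r)\approx p_t(x-y)$, this proves \eqref{half}. Applying \eqref{half}
to both factors, we obtain
$$
p_t^D(x,y)=\int_D p^D_{t/2}(x,z)\,p^D_{t/2}(y,z)\,dz
\lesssim S_t(x)S_t(y)\,p_t(x-y).
$$

\emph{Lower bound.} Fix $t,x,y$. For a constant $M\ge1$ to be chosen, put
$$
L=|x-y|+3M\rho,\qquad
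\theta=\tfrac12\inf_{0<|z|<L}\nu(z)\approx n(L).
$$
Write $X=\tilde X+Y$, where $Y$ is a compound Poisson process with L\'evy
density $\theta\mathbf 1_{(-L,L)}$ and $\tilde X$ is an independent symmetric
L\'evy process. A tilde marks the objects related to $\tilde X$. We have
$\psi/2\le\tilde\psi\le\psi$. Hence $\tilde\psi\in\WLSC{\alpha}{\gamma/2}$,
$\tilde v\approx v$ and $\tilde\rho\approx\rho$, so \eqref{unified} gives
$\tilde S_t\approx S_t$ on $D$. None of these constants depends on $L$ or $M$.
Since $t\tilde\psi(1/(M\rho))\le\gamma^{-1}M^{-\alpha}$, Lemma~\ref{exit}
applied to $\tilde X$ shows that for $z\in D$ and $0<s\le t$,
$$
\int_{D\cap\{|u-z|<M\rho\}}\tilde p_s^D(z,u)\,du
\ge\p^z(\tilde T>t,\ \tilde\eta_{M\rho}>t)
\ge(1-CM^{-\alpha})\tilde S_t(z).
$$
We fix $M=M(\alpha,\gamma)$ with $CM^{-\alpha}\le1/2$. The left-hand side is
then at least $cS_t(z)$.

Now keep only the paths on which $Y$ jumps exactly once before time $t$. For
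almost every $y'\in D$,
$$
p_t^D(x,y')\ge\theta e^{-2L\theta t}\int_0^t\int_D\int_D
\tilde p_s^D(x,u)\,\mathbf 1_{\{|u-w|<L\}}\,\tilde p_{t-s}^D(w,y')
\,du\,dw\,ds.
$$
Here $L\theta t\approx t\psi(1/L)\lesssim1$. If $|y'-y|$, $|u-x|$ and $|w-y'|$
are all less than $M\rho$, the indicator equals one. By the previous estimate
and the symmetry of $\tilde p^D$, we get
$p_t^D(x,y')\gtrsim t\theta\,S_t(x)S_t(y')$ for almost every $y'$ near $y$.
The function $p_t^D(x,\cdot)$ is continuous on $D$, and $S_t$ is comparable to
a continuous function by \eqref{unified}. So the bound also holds at $y'=y$.
Finally, $t\theta\approx t\,n(|x-y|+\rho)\approx p_t(x-y)$.
\end{proof}

\end{document}
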